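\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\wvr}{\overline}
\newcommand{\wht}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ndo}{End}
\DeclareMathOperator{\om}{Hom}
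\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Quantum vertex algebras with $RLL$-locality]{Quantum vertex algebras with $RLL$-locality: non-degeneracy, bases and classical limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We associate a quantum vertex algebra whose $\Sc$-locality is an $RLL$-relation with every pair of $R$-matrices which have the same scalar classical limit and are unitary up to the same scalar. We prove that it is non-degenerate if and only if its exchange matrix is meromorphic. For rational, trigonometric and elliptic $R$-matrices of type $A$, in every normalization, we find a monomial basis, a presentation of the classical limit and a criterion for $\Sc$-commutativity. The three families constructed earlier turn out to be $\Sc$-commutative. In contrast, the polynomial Yang $R$-matrix yields a flat deformation of a free vertex algebra which is not $\Sc$-commutative, and whose modules are the restricted modules for the Yangian quantization of $\mathcal{O}(\mathfrak{gl}_N((z^{-1})))$.
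\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

Quantum vertex algebras, in the sense of Etingof and Kazhdan \cite{EK}, are deformations of vertex algebras in which locality holds only up to a braiding $\Sc$. For the quantum affine vertex algebras of \cite{EK}, this $\Sc$-locality is a relation with four $R$-matrices. Bagnoli and Ko\v{z}i\'c \cite{BK} posed the problem of finding quantum vertex algebras in which it is instead a relation of Faddeev--Reshetikhin--Takhtajan type \cite{FRT},
\begin{equation}\label{rll}
R_{12}(u-v)\, L_1(u)\, L_2(v)=L_2(v)\, L_1(u)\, R^*_{12}(-v+u),
\end{equation}
and which are not $\Sc$-commutative, so that their vertex operators have a nonzero singular part; cf. \cite[Sect. 4]{DGK}. Their main result \cite[Thm. 4.2]{BK} is a quantum vertex algebra satisfying \eqref{rll} for $R=R^*=R^\pm$, where
$$
R^\pm(u)=\frac{u-hP}{u\mp h}
$$
are two unitary normalizations of the Yang $R$-matrix. Together with Butorac \cite{BBK}, they extended the construction to one normalization of the trigonometric $R$-matrix of type $A$ and to one normalization of the eight-vertex $R$-matrix; in the latter case $R^*$ may differ from $R$. To our knowledge, the size of these algebras has not been determined, apart from the lower bound in \cite[Prop. 3.1]{BK}.

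In this paper, we extend \cite[Thm. 4.2]{BK} to all $R$-matrices for which its formula defines a braiding, and we determine the structure of the resulting algebras in type $A$. Although the braiding on the generators does not change when $R$ and $R^*$ are multiplied by a common scalar, the algebra changes drastically. In particular, we find that the algebras of \cite{BK,BBK} are all $\Sc$-commutative, and that in the elliptic one all products of generators vanish. This corrects the assertion in \cite[Sect. 4]{BK} that the singular part is nontrivial; the existence theorems of these papers are not affected. Other normalizations do solve the problem above, and they exist for every meromorphic $R$-matrix.

The paper is arranged as follows. Sections \ref{s2} and \ref{s3} introduce admissible pairs $(R,R^*)$, the associated algebras and their duals. In Section \ref{s4}, we construct the quantum vertex algebra $V(R,R^*)$ (Theorem \ref{exist}), and in Section \ref{s5} we describe its modules. These two sections follow the plan of \cite{BK,BBK}. The main new results are in the remaining sections. In Section \ref{s6}, we prove that $V(R,R^*)$ is non-degenerate if and only if the operator $X\mapsto R_{21}(-u)^{-1}XR^*(u)$ is meromorphic (Theorem \ref{nondeg}). In that case the vertex operator map determines the braiding. In Section \ref{s7}, we treat every normalization of every $R$-matrix of type $A$ (Theorem \ref{main}). Either all products of generators vanish, or $V(R,R^*)$ has a basis of monomials
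$$
l^{(-r_1)}_{a_1b_1}\cdots l^{(-r_n)}_{a_nb_n}\qquad\text{with}\qquad r_{k+1}-r_k\geqslant d+H(a_k,b_k;a_{k+1},b_{k+1}),
$$
where $d$ is an explicit integer and $H$ is one of three explicit functions. Its classical limit is then a free vertex algebra or the quotient of one by relations of determinantal or permanental form. The same theorem decides when $V(R,R^*)$ is $\Sc$-commutative. Finally, in Section \ref{s8}, we apply these results to the algebras of \cite{BK,BBK} and to the algebra studied by Krylov and Rybnikov \cite{KR}. We also show that, outside type $A$, the classical limit need not be determined by its quadratic relations. For $R$-matrices of types $B$, $C$, $D$ we obtain non-degenerate algebras which are not $\Sc$-commutative, but we do not obtain a basis.

Several of our tools are borrowed. The description of a dual space by symmetric series goes back to Feigin and Stoyanovsky \cite{FS}; see \cite{DM} for the case of free vertex algebras. Bases of free vertex algebras are due to Roitman \cite{Ro}, and bases for arc spaces of determinantal varieties to Linshaw and Song \cite{LS}. The passage from $R$-matrices to Hecke operators is classical; see, e.g., \cite{Lu,Pa}. Normal bases and non-degeneracy for certain quantum vertex algebras of Zamolodchikov--Faddeev type were obtained by Li \cite{Li1}.

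\section{Preliminaries}\label{s2}

Fix $N\geqslant 2$. Let $E=\ndo\CC^N$, and let $P$ be the flip of $\CC^N\ot\CC^N$. A $\CC[[h]]$-module is topologically free if it has the form $W=W_0[[h]]$. Tensor products are $h$-adically completed, and a bar denotes reduction modulo $h$. For $u=(u_1,\dots,u_n)$ put $\Delta=\prod_{i<j}(u_i-u_j)$ and
$$
W[[u]]=W_0[[u]][[h]],\qquad W((u))_h=W_0[[u]][u_1^{-1},\dots,u_n^{-1}][[h]].
$$
The modules $W[[u]]_\Delta$ and $W((u))_\Delta$ are defined in the same way, with $\Delta^{-1}$ adjoined before passing to power series in $h$. Elements of $W[[u]]$ are called \emph{regular}. Note that $a$ is regular whenever $ha$ is. An element of $W((u))_\Delta$ \emph{has no pole at} $u_i=u_j$ if the factor $u_i-u_j$ can be omitted from all its denominators. If this holds for all pairs, the element lies in $W((u))_h$.

Negative powers of a sum are expanded in nonnegative powers of all summands but the first. Thus $R(u-v)$ and $R(-v+u)$ are two expansions of the same element. Expansions are injective, and the two expansions of an element agree if and only if it has no pole at $u=v$.

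For a single variable $u$, an element of $\CC((u))[[h]]$ is \emph{meromorphic} if it lies in the field of fractions of $\CC[[u,h]]$. A matrix is meromorphic if its entries are. It then has a common denominator which is even in $u$ and not divisible by $h$.

\begin{defn}\label{adm}
A pair $R,R^*\in E^{\ot2}((u))[[h]]$ is \emph{admissible} if both matrices satisfy the Yang--Baxter equation
$$
R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u)
$$
and there are scalars $0\neq c(u)\in\CC((u))$ and $\kappa(u)\in\CC((u))[[h]]$ such that
$$
R(u)\equiv R^*(u)\equiv c(u)\pmod h,\qquad R_{12}(u)R_{21}(-u)=R^*_{12}(u)R^*_{21}(-u)=\kappa(u).
$$
\end{defn}

From now on $(R,R^*)$ is admissible. Then $R$ and $R^*$ are invertible and $\kappa$ is even.

Let $I,J,K$ be disjoint finite lists of labels; we denote concatenation by juxtaposition. Each label $i$ carries a copy of $E$ and a variable $u_i$, and $R_{ij}$ stands for $R_{ij}(u_i-u_j)$. Put
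$$
\Rc_{I,J}=\prod_{i\in I}^{\longleftarrow}\prod_{j\in J}^{\longrightarrow}R_{ij},\qquad
\Qc_{I,J}=\prod_{i\in I}^{\longrightarrow}\prod_{j\in J}^{\longleftarrow}R^*_{ij},\qquad
R_{[I]}=\prod_{i\in I}^{\longrightarrow}\ \prod_{j\text{ after }i}^{\longrightarrow}R_{ij}.
$$
Whenever $I=I_1\,i\,j\,I_2$, we write $I'=I_1\,j\,i\,I_2$. Factors with disjoint labels commute, so
\begin{gather}
\Rc_{IJ,K}=\Rc_{J,K}\Rc_{I,K},\qquad \Rc_{I,JK}=\Rc_{I,J}\Rc_{I,K},\qquad \Qc_{IJ,K}=\Qc_{I,K}\Qc_{J,K},\label{split}\\
\Rc_{I,J}\Rc_{J,I}=\Qc_{I,J}\Qc_{J,I}=\textstyle\prod_{i\in I,\,j\in J}\kappa(u_i-u_j).\label{unit}
\end{gather}
By induction on the lengths of the lists, the Yang--Baxter equation gives
\begin{gather}
\Rc_{I,J}\Rc_{I,K}\Rc_{J,K}=\Rc_{J,K}\Rc_{I,K}\Rc_{I,J},\quad\text{and likewise for }\Qc,\label{ybe}\\
\begin{aligned}
R_{ji}\Rc_{I,K}&=\Rc_{I',K}R_{ji},&\qquad R_{ji}\Rc_{K,I}&=\Rc_{K,I'}R_{ji},\\
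R^*_{ij}\Qc_{I,K}&=\Qc_{I',K}R^*_{ij},& R^*_{ij}\Qc_{K,I}&=\Qc_{K,I'}R^*_{ij},
\end{aligned}\label{pass}\\
R_{[IJ]}=\Rc_{I,J}R_{[I]}R_{[J]}.\label{fact}
\end{gather}
Let $\Omega=\Rc_{I_1,ijI_2}\Rc_{ij,I_2}R_{[I_1]}R_{[I_2]}$, and obtain $\Omega'$ by interchanging $i$ and $j$. These matrices and their inverses have no pole at $u_i=u_j$. By \eqref{pass} and \eqref{fact},
\begin{equation}\label{omega}
R_{[I]}=\Omega R_{ij}=R_{ij}\Omega',\qquad R_{ji}R_{[I]}=R_{[I']}R_{ij}.
\end{equation}

\begin{lem}\label{poles}
Let $G_I\in E^{\ot n}\ot W((u))_\Delta$ be indexed by the orderings $I$ of $n$ labels. Suppose that, for all neighbors $i,j$ in $I$, the element $G_I$ has no pole at $u_i=u_j$, and that $G_{I'}$ is obtained from $G_I$ by left and right multiplication by invertible matrices depending only on $u_i-u_j$ and $h$. Then no $G_I$ has a pole at any diagonal.
\end{lem}

\begin{proof}
Two given labels can be made neighbors by transposing other pairs of neighbors. Such a transposition does not affect the presence of a pole at the diagonal of the given labels.
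\end{proof}

\section{Exchange algebras and their duals}\label{s3}

Consider generators $l_{ab}^{(-r)}$, where $a,b=1,\dots,N$ and $r\geqslant1$, and put
$$
L^+(u)=\sum_{a,b,r}e_{ab}\ot l_{ab}^{(-r)}u^{r-1},\qquad L^+_I=\prod_{i\in I}^{\longrightarrow}L_i^+(u_i).
$$
As in \cite{BK,BBK}, let $A=A(R,R^*)$ be the topologically free algebra with these generators and the relations
\begin{equation}\label{rel}
R_{21}(-u+v)\,L_1^+(u)\,L_2^+(v)=L_2^+(v)\,L_1^+(u)\,R^*_{12}(u-v).
\end{equation}
That is, $A$ is the largest torsion-free and separated quotient of the $h$-adically completed free algebra in which \eqref{rel} holds. It is the completed direct sum of the submodules $A_n$ topologically spanned by the monomials of length $n$, and there are no relations in $A_1$.

If $W$ is topologically free, then an assignment $L_I^+\mapsto X_I$, with $X\in E^{\ot n}\ot W[[u]]$, defines a $\CC[[h]]$-module map $A_n\to W$ if and only if $X$ satisfies the \emph{exchange relations}
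\begin{equation}\label{exch}
R_{ji}X_I=X_{I'}R^*_{ij}.
\end{equation}
Here $X_I$ is $X$ placed in the tensor factors and variables labeled by $I$. The same applies to each factor of $A\ot A$. Iterating \eqref{exch}, we get
\begin{equation}\label{block}
\Rc_{J,I}\,L^+_{IJ}=L^+_{JI}\,\Qc_{I,J}.
\end{equation}

Let $s_k$ interchange the variables $u_k$ and $u_{k+1}$. Write $x_k=u_k-u_{k+1}$, $P_k=P_{k\,k+1}$ and $f^{(k)}=P_k\,s_k(f)\,P_k$. Define the \emph{exchange matrix} $M(u)$, an operator on $E^{\ot2}$, and operators $\sigma_k$ on $E^{\ot n}\ot\CC[[h]][[u]]_\Delta$ by
$$
M(u)X=R_{21}(-u)^{-1}XR^*_{12}(u),\qquad \sigma_kf=M_{k\,k+1}(x_k)f^{(k)}.
$$
By Definition \ref{adm}, the $\sigma_k$ generate an action $w\mapsto\sigma_w$ of $\Sg_n$. Evaluation on $L_1^+(u_1)\cdots L_n^+(u_n)$ identifies $\om(A_n,\CC[[h]])$ with
$$
F_n=\{f\in E^{\ot n}[[u_1,\dots,u_n,h]]\,:\,\sigma_kf=f\text{ for all }k\}.
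$$
As $A_n$ is topologically free, $\wvr F_n\subset E^{\ot n}[[u_1,\dots,u_n]]$ is the full dual of $\wvr A_n$.

If $f\in F_2$ is expanded as $\sum_jf_j(x_1)(u_1+u_2)^j$, then every $f_j$ belongs to $F_2$. This has the following consequence.

\begin{pro}\label{collapse}
Suppose $R=gR_0$ and $R^*=g^*R_0^*$, where $g,g^*\in\CC((u))[[h]]$ are invertible and $R_0,R_0^*$ are meromorphic. If $\gamma(u)=g^*(u)/g(-u)$ is not meromorphic, then $A_n=0$ for all $n\geqslant2$.
\end{pro}

\begin{proof}
The matrix $\gamma^{-1}M$ is meromorphic. If some $f_j$ were nonzero, a nonzero entry of the equality $f_j=Mf_j^{(1)}$ would express $\gamma$ as a ratio of meromorphic series. Hence $F_2=0$, so $A_2=0$, and the assertion follows.
\end{proof}

\section{Quantum vertex algebra $V(R,R^*)$}\label{s4}

We use the following definition from \cite[Sect. 1.4.1]{EK}.

\begin{defn}
A \emph{quantum vertex algebra} is a topologically free module $V$ with a vector $\vac$ and $\CC[[h]]$-module maps
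$$
Y(z)\colon V\ot V\to V((z))_h,\qquad \Sc(z)\colon V\ot V\to V\ot V\ot\CC((z))[[h]],
$$
where $Y(z)(a\ot b)=Y(a,z)b=\sum_sa_sb\,z^{-s-1}$ and $\Sc\equiv1\pmod h$, such that:
\begin{enumerate}[(1)]
\item $Y(\vac,z)a=a$ and $Y(a,z)\vac\in a+zV[[z]]$.
\item (Weak associativity) For all $a,b,w$ and $k$ there is $r$ such that
$$
(z_0+z_2)^r\,Y(a,z_0+z_2)Y(b,z_2)w\equiv(z_0+z_2)^r\,Y(Y(a,z_0)b,z_2)w\pmod{h^k}.
$$
\item ($\Sc$-locality) For all $a,b$ and $k$ there is $r$ such that, for all $w$ and modulo $h^k$,
$$
(z_1-z_2)^r\,Y(z_1)(1\ot Y(z_2))\big(\Sc(z_1-z_2)(a\ot b)\ot w\big)\equiv(z_1-z_2)^r\,Y(b,z_2)Y(a,z_1)w.
$$
\item With $\Dc a=a_{-2}\vac$, the braiding satisfies
\begin{gather*}
[\Dc\ot1,\Sc(z)]=-\tfrac{d}{dz}\Sc(z),\qquad \Sc_{21}(-z)\Sc(z)=1,\\
\Sc_{12}(z_1)\Sc_{13}(z_1+z_2)\Sc_{23}(z_2)=\Sc_{23}(z_2)\Sc_{13}(z_1+z_2)\Sc_{12}(z_1),\\
\Sc(z_1)(Y(z_2)\ot1)=(Y(z_2)\ot1)\Sc_{23}(z_1)\Sc_{13}(z_1+z_2).
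\end{gather*}
\end{enumerate}
It is \emph{$\Sc$-commutative} if (3) always holds with $r=0$.
\end{defn}

The classical limit $\wvr V$ is an ordinary vertex algebra. Below, $\Rc_{I,J}(z)$ and $\Qc_{I,J}(z)$ are obtained by replacing $u_i$ with $z+u_i$ for $i\in I$.

\begin{thm}\label{exist}
For every admissible pair there is a unique quantum vertex algebra structure on $V=V(R,R^*)=A(R,R^*)$ such that $\vac$ is the unit and
\begin{align}
Y(L_I^+,z)\,L_J^+&=\Rc_{I,J}(z)^{-1}\,L^+_{IJ}(z+u_I,u_J),\label{Y}\\
\Sc(z)(L_I^+\ot L_J^+)&=\Rc_{I,J}(z)\,(L_I^+\ot L_J^+)\,\Qc_{I,J}(z)^{-1}.\label{S}
\end{align}
The series $L(z)=Y(L^+(0),z)$ satisfies the $RLL$-relation \eqref{rll}.
\end{thm}

\begin{proof}
By \eqref{pass}, the right-hand sides of \eqref{Y} and \eqref{S} satisfy the exchange relations in $I$ and in $J$. Their coefficients with respect to the variables $u_i$ lie in the required modules. Hence $Y$ and $\Sc$ are well defined and unique, and $\Sc\equiv1\pmod h$. It suffices to check the axioms on the coefficients of the series $L_I^+$. Taking $I$ or $J$ empty gives (1) and $\Dc L_I^+=\sum_{i\in I}\partial_{u_i}L_I^+$.

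Consider the elements
$$
\Gamma=\Rc_{J,K}^{-1}\Rc_{I,K}^{-1}\Rc_{I,J}^{-1}L^+_{IJK},\qquad
\Gamma'=\Rc_{I,K}^{-1}\Rc_{J,K}^{-1}\Rc_{J,I}^{-1}L^+_{JIK}.
$$
Replace $u_I$ by $z_1+u_I$ and $u_J$ by $z_2+u_J$, and expand in the variables $u_i$. Modulo $h^k$, each coefficient is a power series in $z_1,z_2$ divided by powers of $z_1$, $z_2$ and $z_1-z_2$. By \eqref{split}, the product $Y(L_I^+,z_1)Y(L_J^+,z_2)L_K^+$ is the expansion of $\Gamma$ in nonnegative powers of $z_2$. Likewise, $Y(Y(L_I^+,z_0)L_J^+,z_2)L_K^+$ is the expansion of $\Rc_{I,J}^{-1}\Rc_{IJ,K}^{-1}L^+_{IJK}$ at $z_1=z_2+z_0$. This element equals $\Gamma$ by \eqref{split} and \eqref{ybe}. Once the pole at $z_1=0$ is cleared, the substitutions $z_1=z_0+z_2$ and $z_1=z_2+z_0$ agree. This proves (2).

For $a\ot b\ot w=L_I^+\ot L_J^+\ot L_K^+$, the two products in (3) are expansions of $\Rc_{I,J}\Gamma\Qc_{I,J}^{-1}$ and of $\Gamma'$. By \eqref{ybe} and \eqref{block},
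\begin{equation}\label{loc}
\Rc_{I,J}\,\Gamma=\Rc_{I,K}^{-1}\Rc_{J,K}^{-1}L^+_{IJK}=\Gamma'\,\Qc_{I,J}.
\end{equation}
So they are expansions of the same element $\Gamma'$. Its pole at $z_1=z_2$ comes from $\Rc_{J,I}^{-1}$ alone. Modulo $h^k$, the order of this pole in the coefficient of a given monomial in $u_I,u_J$ is therefore bounded independently of $K$. This proves (3). The middle term of \eqref{loc} has no pole at $z_1=z_2$, so the case $I=(1)$, $J=(2)$, $u_1=u_2=0$ gives \eqref{rll}.

The first identity in (4) holds because $\sum_{i\in I}\partial_{u_i}$ acts as $\partial_z$ on $\Rc_{I,J}(z)$ and $\Qc_{I,J}(z)$. The second and third follow from \eqref{unit} and \eqref{ybe}. By \eqref{split}, the two sides of the last one send $L_I^+\ot L_J^+\ot L_K^+$ to
$$
\Rc_{I,J}^{-1}\Rc_{J,K}\Rc_{I,K}\,X\qquad\text{and}\qquad \Rc_{I,K}\Rc_{J,K}\Rc_{I,J}^{-1}\,X,
$$
where $X=(L^+_{IJ}(z_2+u_I,u_J)\ot L_K^+)\Qc_{J,K}^{-1}\Qc_{I,K}^{-1}$, and where $u_I$ and $u_J$ are shifted by $z_1+z_2$ and $z_1$ in all $R$-matrices. These expressions agree by \eqref{ybe}.
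\end{proof}

We write $V(R)=V(R,R)$. For $R=R^\pm$ this is the algebra of \cite[Thm. 4.2]{BK}.

\begin{rem}
Admissibility is necessary if \eqref{S} is to define a braiding for invertible $R,R^*$. Indeed, the entries of tensor products of copies of $L^+(0)$ are linearly independent. So $\Sc\equiv1$ forces $\wvr R=\wvr R^*$ to be scalar, and unitarity of $\Sc$ forces $R_{12}(u)R_{21}(-u)=R_{12}^*(u)R_{21}^*(-u)$ to be scalar. The Yang--Baxter equation for $\Sc$ forces that for $R$ and $R^*$ up to a scalar. This scalar is $1$ modulo $h$ and, by taking determinants, a root of unity, so it equals $1$.
\end{rem}

\begin{pro}\label{comm}
The following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $V$ is $\Sc$-commutative;
\item $Y(a,z)b\in V[[z]]$ for all $a,b\in V$;
\item $R_{12}(u_1-u_2)^{-1}f$ is regular for all $f\in F_2$.
\end{enumerate}
\end{pro}

\begin{proof}
If (i) holds, then $\Sc$-locality with $w=\vac$ shows that $Y(b,z_2)Y(a,z_1)\vac$ has no negative powers of $z_2$, which gives (ii). If (ii) holds, both products in the $\Sc$-locality lie in $\wvr V((z_1))[[z_2,h]]$, where the factor $(z_1-z_2)^r$ can be canceled. By \eqref{Y}, (ii) implies (iii).

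Assume (iii), so that $R_{12}^{-1}L^+_{12}$ is regular, and put $G_I=R_{[I]}^{-1}L_I^+$. By \eqref{omega}, for neighbors $i,j$ we have $G_I=\Omega'^{-1}R_{ij}^{-1}L_I^+$ and $R_{ij}G_I=G_{I'}R^*_{ij}$. Lemma \ref{poles} shows that all $G_I$ are regular. Hence $\Rc_{I,J}^{-1}L^+_{IJ}=R_{[I]}R_{[J]}G_{IJ}$ has no pole at $u_i=u_j$ for $i\in I$, $j\in J$. It has no other poles either, so (ii) follows.
\end{proof}

\section{On $V(R,R^*)$-modules}\label{s5}

A \emph{$V$-module} is a topologically free module $W$ with a map $Y_W(z)\colon V\ot W\to W((z))_h$ which satisfies $Y_W(\vac,z)=1$ and weak associativity. The $\Sc$-locality then holds for $Y_W$ as well; see \cite[Prop. 2.24]{Li} and \cite[Sect. 5]{BK}. For $R=R^*=R^\pm$, the next proposition is contained in \cite[Sect. 5]{BK}.

\begin{pro}\label{modules}
Let $W$ be topologically free. The assignment $Y_W\mapsto Y_W(L^+(0),z)$ is a bijection from the $V$-module structures on $W$ onto the solutions $\Lc(z)\in E\ot\om(W,W((z))_h)$ of \eqref{rll}.
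\end{pro}

\begin{proof}
Let $W$ be a $V$-module, $w\in W$ and $\Lc(z)=Y_W(L^+(0),z)$. By $\Sc$-locality, the products $\Lc_1(z_1)\Lc_2(z_2)w$ and $\Lc_2(z_2)\Lc_1(z_1)w$ are expansions of elements $G,G'$ of $E^{\ot2}\ot W((z_1,z_2))_\Delta$ with $R_{12}G=G'R^*_{12}$. Weak associativity and \eqref{Y} give
$$
(R_{12}G)(z_2+z_0,z_2)=Y_W(L_1^+(z_0)L_2^+(0),z_2)w.
$$
Thus $R_{12}G$ has no pole at $z_1=z_2$, and \eqref{rll} follows. By \eqref{Y}, the entries of $L^+(0)$ generate $V$ topologically, so weak associativity shows that $\Lc$ determines $Y_W$.

Conversely, let $\Lc$ solve \eqref{rll}. Choose $r$ such that $u^rR(u)^{\pm1}$ and $u^rR^*(u)^{\pm1}$ are regular modulo $h^k$. Then, modulo $h^k$,
$$
(u-v)^{2r}\Lc_1(u)\Lc_2(v)\equiv\big((u-v)^rR_{12}^{-1}\big)\,\Lc_2(v)\Lc_1(u)\,\big((u-v)^rR^*_{12}\big).
$$
So any factor of $\Delta^{2r}\prod_{i\in I}\Lc_i(u_i)w$ can be moved to the right end at the cost of regular matrices. Modulo $h^k$, the powers of each variable in this series are thus bounded below. Hence $\prod_{i\in I}\Lc_i(u_i)w$ is the expansion of some $G_I\in E^{\ot n}\ot W((u))_\Delta$. By \eqref{rll}, we have $R_{ij}G_I=G_{I'}R^*_{ij}$ for neighbors $i,j$, and this element has no pole at $u_i=u_j$.

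Put $\Lc_Iw=R_{[I]}G_I$. By \eqref{omega}, this family satisfies the exchange relations and the assumptions of Lemma \ref{poles}. So it lies in $E^{\ot n}\ot W((u))_h$, and $Y_W(L_I^+,z)=\Lc_I(z+u_I)$ is well defined. By \eqref{fact} and \eqref{Y}, both $Y_W(L_I^+,z_1)Y_W(L_J^+,z_2)w$ and $Y_W(Y(L_I^+,z_0)L_J^+,z_2)w$ are expansions of $\Rc_{I,J}^{-1}\Lc_{IJ}w$ at $(z_1+u_I,z_2+u_J)$, the latter with $z_1=z_2+z_0$. Weak associativity follows as in Theorem \ref{exist}.
\end{proof}

\section{Non-degeneracy}\label{s6}

For $k\geqslant1$ let $\KK=\CC((z_1))\cdots((z_k))$. Following \cite{EK}, we call $V$ \emph{non-degenerate} if, for every $k$, the map
\begin{gather*}
Z_k\colon\wvr V^{\ot k}\ot\KK\to\wvr V((z_1))\cdots((z_k)),\\
a_1\ot\dots\ot a_k\ot p\mapsto p\,Y(a_1,z_1)\cdots Y(a_k,z_k)\vac,
\end{gather*}
is injective.

\begin{thm}\label{nondeg}
The quantum vertex algebra $V(R,R^*)$ is non-degenerate if and only if its exchange matrix $M(u)$ is meromorphic. In particular, it is non-degenerate if $R$ and $R^*$ are meromorphic.
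\end{thm}

\begin{proof}
(1) Suppose that $Z_2$ is injective, and consider the elements of $F_2$ which depend only on $x=x_1$ and $h$. Their reductions span $E^{\ot2}((x))$ over $\CC((x))$. Otherwise a nonzero linear form $\lambda(x)$ would annihilate them, and applying $\lambda(z_1-z_2)$ to $L_1^+(0)\ot L_2^+(0)$ would give a nonzero element of $\ker Z_2$. So $N^4$ of these elements $f$ are the columns of a regular matrix $\Phi$ with $\det\Phi\neq0$. If $\Phi'$ has the columns $f^{(1)}$, then $\Phi=M\Phi'$. Hence $M=\Phi\Phi'^{-1}$ is meromorphic.

(2) Suppose that $DM$ is regular, where $D\in\CC[[u,h]]$ is even and $\wvr D\neq0$. Let $\nu=(n_1,\dots,n_k)$ be a tuple of nonnegative integers with sum $n$. It divides $1,\dots,n$ into consecutive blocks, with Young subgroup $\Sg_\nu$. Let $z^\nu\in\KK^n$ be the point whose coordinates in the $j$-th block equal $z_j$. Let $C_\nu$ and $D_\nu$ be the products of $c(u_i-u_j)$ and of $D(u_i-u_j)$ over all $i<j$ in different blocks.

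The map $Z_k$ preserves the total length $n$. Take an element $t=\sum_\mu t_\mu$ of its kernel, where $\mu$ runs over the tuples with sum $n$ and $t_\mu\in\wvr A_{\mu_1}\ot\dots\ot\wvr A_{\mu_k}\ot\KK$. Write each $t_\mu$ in terms of monomials. It then defines a $\KK$-linear form on $E^{\ot n}\ot\KK[[u]]$ which involves finitely many coefficients. By \eqref{Y},
\begin{equation}\label{ker}
\sum_\mu\big\langle t_\mu,\,(C_\mu^{-1}\wvr f)(z^\mu+u)\big\rangle=0\qquad\text{for all }f\in F_n.
\end{equation}

Fix $\nu$ and $f_j\in F_{n_j}$. The series $b=D_\nu\,f_1\ot\dots\ot f_k$ is invariant under $\sigma_w$ for $w\in\Sg_\nu$. Let $w$ be a minimal representative of a coset in $\Sg_n/\Sg_\nu$. Then $\sigma_w$ contains one factor $M$ for each inversion of $w$, and each inversion joins two different blocks. So $\sigma_wb$ is regular. Summing over these representatives, we get
$$
f=\sum_w\sigma_w(pb)=\sum_ww(p)\,\sigma_wb\in F_n\qquad\text{for all }p\in\CC[u]^{\Sg_\nu}.
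$$
Substitute $f$ into \eqref{ker}. By linearity, the resulting identity holds for all $p\in\KK[u]^{\Sg_\nu}$. Its term indexed by $(\mu,w)$ depends only on a finite jet of $p$ at $w^{-1}z^\mu$, and this point equals $z^\nu$ only for $\mu=\nu$ and $w=1$. By the Chinese remainder theorem and averaging over $\Sg_\nu$, we can choose $p$ which agrees with $C_\nu/\wvr D_\nu$ to high order at $z^\nu$ and vanishes to high order at all other points of $\{z_1,\dots,z_k\}^n$. We obtain
$$
\big\langle t_\nu,\ \wvr f_1(z_1+u)\ot\dots\ot\wvr f_k(z_k+u)\big\rangle=0 .
$$
As the $f_j$ are arbitrary, $(e^{z_1\Dc}\ot\dots\ot e^{z_k\Dc})\,t_\nu=0$. This operator is invertible on $\wvr V^{\ot k}((z_1))\cdots((z_k))$, so $t_\nu=0$.
\end{proof}

\begin{kor}\label{solve}
Suppose that $M$ is meromorphic. Then \eqref{S} is the only braiding for which the vertex operator map \eqref{Y} is $\Sc$-local. Moreover, for all sufficiently large $k$, the quantum vertex algebra $V(u^{2k}R,u^{2k}R^*)$ is non-degenerate and not $\Sc$-commutative.
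\end{kor}

\begin{proof}
By $\Sc$-locality with $w=\vac$, the lowest order term in $h$ of the difference of two braidings takes values in $\ker Z_2=0$. The factor $u^{2k}$ changes neither $M$ nor $F_2$, and $\wvr F_2\neq0$ by non-degeneracy. If $\wvr f\neq0$, then $x_1^{-2k}c(x_1)^{-1}\wvr f$ is not regular for large $k$. Now apply Proposition \ref{comm}.
\end{proof}

\section{Bases and classical limits in type $A$}\label{s7}

\begin{defn}
A solution $\wht R\in E^{\ot2}[[u,h]]$ of the Yang--Baxter equation is \emph{of type $A$} if
$$
\wht R(u)\equiv u-hP\pmod{uh}\qquad\text{and}\qquad\wht R_{12}(u)\wht R_{21}(-u)=h^2-u^2.
$$
An admissible pair is \emph{of type $A$} if $R=g\wht R$ and $R^*=g^*\wht R^*$, where $\wht R,\wht R^*$ are of type $A$ and $g,g^*\in\CC((u))[[h]]$.
\end{defn}

The basic example is the polynomial Yang $R$-matrix $u-hP$. More generally, suppose that a regular solution is scalar at $h=0$, is a multiple of $P$ at $u=0$, and satisfies the second condition up to a unit of $\CC[[u,h]]$. Divide it by an even square root of that unit. It then equals $u\,a(u)$ at $h=0$, with $a(u)a(-u)=1$. After a further division by $a(u)$, and possibly the change $h\mapsto-h$, it is of type $A$. This covers the trigonometric $R$-matrix of \cite[Sect. 8]{BK} and Belavin's elliptic $R$-matrices \cite{Be} for every $N$. The two members of a pair may have different elliptic moduli.

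For a pair of type $A$ put $\gamma(u)=g^*(u)/g(-u)$, so that $\gamma(u)\gamma(-u)=1$. Call $\phi\in\CC[[u,h]]$ \emph{reduced} if it has no even divisor other than units. If $\gamma$ is meromorphic, then
$$
\gamma(u)=\phi(u)/\phi(-u)\qquad\text{for some reduced }\phi.
$$
To see this, start from $1+\gamma$ (or from $u$, if $\gamma=-1$), multiply by an even denominator and remove even divisors. By Lemma \ref{red} below, $\phi$ is unique up to an even unit. It is not divisible by $h$ or by $u^2-h^2$.

If $u+\eps h$ divides $\phi$ for some $\eps=\pm1$, write $\phi=(u+\eps h)\psi$. Otherwise put $\eps=0$ and $\psi=\phi$. Define
$$
d=\ord_u\wvr\psi,\qquad m=\ord_uc-d,\qquad\theta(u)=\frac{\phi(u)}{g(u)\,(u^2-h^2)}.
$$
With $[\,\cdot\,]\in\{0,1\}$ denoting the truth value, and with pairs ordered lexicographically, put
$$
H(a,b;a',b')=\begin{cases}
[(a,b)\geqslant(a',b')]&\text{if }\eps=0,\\
[a>a']+[b>b']&\text{if }\eps=1,\\
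[a\geqslant a']+[b\geqslant b']&\text{if }\eps=-1.
\end{cases}
$$
We call a monomial $l^{(-r_1)}_{a_1b_1}\cdots l^{(-r_n)}_{a_nb_n}$ \emph{standard} if
$$
r_{k+1}-r_k\geqslant d+H(a_k,b_k;a_{k+1},b_{k+1})\qquad\text{for }k=1,\dots,n-1.
$$

\begin{thm}\label{main}
Let $(R,R^*)$ be an admissible pair of type $A$. If $\gamma$ is not meromorphic, then $A_n=0$ for all $n\geqslant2$. If $\gamma$ is meromorphic, then $V=V(R,R^*)$ is non-degenerate and the following assertions hold.
\begin{enumerate}[\upshape(1)]
\item The standard monomials form a topological basis of $V$.
\item The integer $m$ is odd if $\eps=0$ and even otherwise. The classical limit $\wvr V$ is the vertex algebra with even generators $l_{ab}=l_{ab}^{(-1)}$ and defining relations
\begin{align}
(l_{ab})_s\,l_{a'b'}&=0&&\text{for all }s\geqslant m,\label{free}\\
(l_{ab})_{m-1}\,l_{a'b'}&=\eps\,(l_{ab'})_{m-1}\,l_{a'b}&&\text{(imposed only if $\eps\neq0$)}.\label{minor}
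\end{align}
\item $V$ is $\Sc$-commutative if and only if $\theta\in\CC[[u,h]]$.
\end{enumerate}
\end{thm}

The relations \eqref{free} alone define the free vertex algebra on $N^2$ even generators with locality bound $m$; cf. \cite{Ro}. The proof of the theorem uses two lemmas.

\begin{lem}\label{red}
Let $\chi,f\in\CC[[x,h]]$, where $\chi$ is reduced and $f/\chi$ is even in $x$. Then $\chi$ divides $f$.
\end{lem}

\begin{proof}
Write $f/\chi=p/q$ with $p,q$ coprime in the factorial ring $\CC[[x^2,h]]$. Comparing even and odd parts in $qf=p\chi$, we see that $q$ divides $\chi$. So $q$ is a unit.
\end{proof}

We also need the following standard fact; see \cite{Lu}. In the skew group ring of $\Sg_n$ over $\CC(u_1,\dots,u_n)[h]$, the elements
\begin{equation}\label{DL}
\frac{x_k-h}{x_k}\,s_k+\frac h{x_k},\qquad k=1,\dots,n-1,
\end{equation}
satisfy the Coxeter relations of $\Sg_n$.

\begin{lem}\label{twist}
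Let $\wht R$ be of type $A$. The operators
$$
\tau_k=x_k^{-1}\big(\wht R_{k\,k+1}(x_k)P_k\,s_k+h\big)
$$
define an action of $\Sg_n$ on $(\CC^N)^{\ot n}[[u,h]]$, with $\tau_k\equiv P_ks_k\pmod h$. Moreover, there is a matrix $G\in E^{\ot n}[[u,h]]$ such that $G\equiv1\pmod h$ and
\begin{equation}\label{G}
\wht R_{k\,k+1}(x_k)P_k\,s_k(G)=G\,(x_kP_k-h)\qquad\text{for all }k.
\end{equation}
\end{lem}

\begin{proof}
By unitarity and the Yang--Baxter equation, the operators $(x_k-h)^{-1}\wht R_{k\,k+1}(x_k)P_ks_k$ define a semilinear action of $\Sg_n$ on $(\CC^N)^{\ot n}\ot\CC[[h]][[u]]_\Delta$. The $\tau_k$ are the images of \eqref{DL} under this action, so they satisfy the Coxeter relations. Writing $\wht R=u-hP+uhT$ with $T$ regular, we have
$$
\tau_k=P_ks_k+h\,\frac{1-s_k}{x_k}+h\,T_{k\,k+1}(x_k)P_ks_k .
$$
Hence $\tau_k$ preserves regular series and has the stated reduction. For $e\in(\CC^N)^{\ot n}$ put $Ge=\frac1{n!}\sum_w\tau_wP_w^{-1}e$, where $P_w$ permutes the tensor factors. Then $G\equiv1\pmod h$ and $\tau_kGe=GP_ke$, which is \eqref{G}.
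\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{collapse}. Let $\gamma$ be meromorphic. Then so is $M$, and $V$ is non-degenerate by Theorem \ref{nondeg}.

\smallskip
\emph{Step 1: reduction to the Yang $R$-matrix.} We have
$$
\sigma_kf=\frac{\gamma(x_k)}{h^2-x_k^2}\,\wht R_{k\,k+1}(x_k)P_k\,s_k(f)\,P_k\wht R^*_{k\,k+1}(x_k).
$$
Let $G$ and $G_*$ be the matrices given by Lemma \ref{twist} for $\wht R$ and for the transpose of $\wht R^*$, which is also of type $A$. By \eqref{G}, $F_n=G\,F_n^\circ\,G_*^t$, where $F_n^\circ$ consists of the regular solutions of
\begin{equation}\label{yang}
(h^2-x_k^2)\,f=\gamma(x_k)\,(x_kP_k-h)\,s_k(f)\,(x_kP_k-h),\qquad k=1,\dots,n-1.
\end{equation}
In particular, $\wvr F_n=\wvr F{}_n^\circ$. From now on, $\tau_k$ denotes the operator of Lemma \ref{twist} for $u-hP$.

\smallskip
\emph{Step 2: two neighboring factors.} Fix $k$ and write $x=x_k$. For $\alpha,\beta=\pm1$ put $\Pi_\alpha=(1+\alpha P_k)/2$ and $f_{\alpha\beta}=\Pi_\alpha f\,\Pi_\beta$. The $k$-th equation in \eqref{yang} says that $f_{\alpha\beta}/\phi_{\alpha\beta}(x)$ is $s_k$-invariant, where
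\begin{align*}
&\phi_{++}=(x-h)\psi,\quad\phi_{+-}=\phi_{-+}=\psi,\quad\phi_{--}=(x+h)\psi&&\text{if }\eps=0,\\
&\phi_{\alpha\beta}=(x+\eps h)^{[\alpha\neq\eps]+[\beta\neq\eps]}\,\psi&&\text{if }\eps\neq0.
\end{align*}
All these series are reduced. Expand $f$ in $u_k+u_{k+1}$ and the remaining variables, and apply Lemma \ref{red} to the coefficients. It follows that the $k$-th equation is equivalent to
\begin{equation}\label{two}
f_{\alpha\beta}=\phi_{\alpha\beta}(x)\cdot(\text{a regular $s_k$-invariant series})\qquad\text{for all }\alpha,\beta.
\end{equation}
Let $B_n\subset E^{\ot n}[[u]]$ consist of the series which satisfy the reduction of \eqref{two} modulo $h$ for every $k$. Then $\wvr F_n\subset B_n$. Explicitly, $f\in B_n$ if and only if, for each $k$, the series $f'=f/\wvr\psi(x_k)$ is regular and
\begin{equation}\label{B}
\begin{aligned}
&f'^{(k)}=-f'&&\text{if }\eps=0,\\
&f'^{(k)}=f'\quad\text{and}\quad(f'P_k-\eps f')\big|_{u_k=u_{k+1}}=0&&\text{if }\eps\neq0.
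\end{aligned}
\end{equation}

\smallskip
\emph{Step 3: every standard monomial is an initial term.} Identify $l^{(-r_1)}_{a_1b_1}\cdots l^{(-r_n)}_{a_nb_n}$ with the term $e_{a_1b_1}\ot\dots\ot e_{a_nb_n}\,u_1^{r_1-1}\cdots u_n^{r_n-1}$. Order the terms lexicographically by
$$
(r_1+\dots+r_n,\ r_1,\dots,r_n,\ a_1,b_1,\dots,a_n,b_n),
$$
and let $\ini(f)$ be the least term occurring in a nonzero series $f$. We show that every standard monomial equals $\ini(f)$ for some $f\in\wvr F_n$.

Multiplication by $\Psi=\prod_{i<j}\psi(u_i-u_j)$ maps the solutions of \eqref{yang} for $\phi/\psi$ to solutions for $\phi$. Moreover, $\ini(\wvr\Psi)=u_2^du_3^{2d}\cdots u_n^{(n-1)d}$. So we may assume $\psi=1$ and $d=0$.

Let $\eps=0$, so that $\gamma=1$. Then \eqref{yang} is equivalent to $(x_kP_k-h)s_k(f)=-f(x_kP_k+h)$, that is, to $\tau_kf=-fP_k$, where $\tau_k$ acts on the columns of $f$. The maps $f\mapsto-(\tau_kf)P_k$ define an action of $\Sg_n$ on regular series, which reduces to $f\mapsto-f^{(k)}$. By averaging, $\wvr F_n$ contains the antisymmetrization of every term. A term is standard exactly when the triples $(r_k,a_k,b_k)$ strictly increase, and it is then the initial term of its antisymmetrization.

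Let $\eps=\pm1$, so that $\gamma(x)=(h+\eps x)/(h-\eps x)$. By averaging, every $\wvr v\in(\CC^N)^{\ot n}[[u]]$ with $P_ks_k\wvr v=\eps\wvr v$ for all $k$ lifts to a regular $v$ with $\tau_kv=\eps v$. The last equation reads
$$
(x_kP_k-h)\,s_k(v)=(\eps x_k-h)\,v.
$$
If $v$ and $w$ are two such vectors, then $vw^t$ satisfies \eqref{yang}. Given a standard term, put $p_1=0$ and $p_{k+1}=p_k+[a_k>a_{k+1}]$, with $>$ replaced by $\geqslant$ if $\eps=-1$. Put $q_k=r_k-1-p_k$. Then $q_1\geqslant0$, and the sequences of pairs $(p_k,a_k)$ and $(q_k,b_k)$ increase, weakly if $\eps=1$ and strictly if $\eps=-1$. Take for $\wvr v$ and $\wvr w$ the symmetrizations, respectively antisymmetrizations, of
$$
e_{a_1}\ot\dots\ot e_{a_n}\,u_1^{p_1}\cdots u_n^{p_n}\qquad\text{and}\qquad e_{b_1}\ot\dots\ot e_{b_n}\,u_1^{q_1}\cdots u_n^{q_n}.
$$
These are their initial terms, so $\ini(\wvr v\,\wvr w^t)$ is the given term.

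\smallskip
\emph{Step 4: every initial term is standard.} Let $0\neq f\in B_n$. Extract the part of $f$ whose exponents and indices outside the positions $k,k+1$ are those of $\ini(f)$. This gives an element of $B_2$ whose initial term is the corresponding part of $\ini(f)$. So it suffices to treat $n=2$, and after dividing by $\wvr\psi$ we may again assume $\psi=1$.

Now $\wvr\phi_{\alpha\beta}=x^{j}$ with $j=j(\alpha,\beta)\in\{0,1,2\}$, and $B_2$ is the product of its homogeneous components. For each $j$, the number of quadruples with $H(a,b;a',b')=j$ equals the total dimension of the spaces $\Pi_\alpha E^{\ot2}\Pi_\beta$ with $j(\alpha,\beta)=j$. Indeed, $\Pi_\pm$ has rank $N(N\pm1)/2$, which settles the case $\eps\neq0$; for $\eps=0$ both numbers are $N^2(N^2-1)/2$ if $j=0$ and $N^2(N^2+1)/2$ if $j=1$. Also, in each degree, the dimension of $x^j\CC[u_1,u_2]^{\Sg_2}$ is the number of exponents with $r_2-r_1\geqslant j$. So, in each degree, the number of initial terms of $B_2$, which is its dimension, equals the number of standard terms. By Step 3, the two sets coincide.

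\smallskip
\emph{Step 5: proof of (1).} By Step 4, an element of $\wvr F_n$ which vanishes on the standard monomials is zero, so these monomials span $\wvr A_n$. Suppose that they satisfy a nontrivial linear relation. By Step 3, the largest monomial in it is the initial term of some $f\in\wvr F_n$, and applying $f$ to the relation gives a contradiction. So they form a basis of $\wvr V$, and therefore a topological basis of $V$.

Furthermore, every element of $B_n$ agrees on the standard monomials with some element of $\wvr F_n$. By Step 4 the difference is zero. Thus
\begin{equation}\label{FB}
\wvr F_n=B_n.
\end{equation}

\smallskip
\emph{Step 6: proof of (2).} Since $c=u\wvr g=u\wvr g^*$, we have $\wvr\gamma(u)=-c(u)/c(-u)$. Comparing this with $\wvr\gamma(u)=\wvr\phi(u)/\wvr\phi(-u)$, we see that $c/\wvr\psi$ is odd if $\eps=0$ and even otherwise. So $m$ has the stated parity, and $c(u)=u^m\wvr\psi(u)e(u)$ for an even unit $e$. Put $C=\prod_{i<j}c(u_i-u_j)$. By \eqref{Y}, in $\wvr V$ we have
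\begin{equation}\label{corr}
C\,L_1(u_1)\cdots L_n(u_n)\vac=L_1^+(u_1)\cdots L_n^+(u_n).
\end{equation}
For $n=2$ and $u_2=0$, this and \eqref{B} give \eqref{free} and \eqref{minor}. Let $U$ be the vertex algebra defined by these relations, and let $\Lambda(u)$ be the matrix of its generating fields. We obtain a homomorphism $\pi\colon U\to\wvr V$.

For generators $a,b$ of $U$, the Jacobi identity and \eqref{free} give
$$
(u_1-u_2)^mY(a,u_1)Y(b,u_2)=(-u_2+u_1)^mY(b,u_2)Y(a,u_1),
$$
and the value of this series at $u_1=u_2$ is $Y(a_{m-1}b,u_2)$. Hence $\Delta^m\Lambda_1(u_1)\cdots\Lambda_n(u_n)\vac$ is regular and satisfies \eqref{B} for every $k$. (If $m<0$, the fields commute and their product is divisible by each $(u_i-u_j)^{-m}$.) The series $C/(\Delta^m\wvr\psi(x_k))$ is regular and $s_k$-invariant. Therefore every linear form on $U$ maps $C\Lambda_1(u_1)\cdots\Lambda_n(u_n)\vac$ into $B_n$. By \eqref{FB}, the assignment
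$$
L_1^+(u_1)\cdots L_n^+(u_n)\mapsto C\,\Lambda_1(u_1)\cdots\Lambda_n(u_n)\vac
$$
defines a linear map $\iota\colon\wvr V\to U$. It is surjective, because the coefficients of the products $\Lambda_1(u_1)\cdots\Lambda_n(u_n)\vac$ span $U$ and are finite linear combinations of the coefficients on the right. By \eqref{corr}, $\pi\iota$ is the identity. So $\pi$ is an isomorphism.

\smallskip
\emph{Step 7: proof of (3).} Let $n=2$ and $f\in F_2^\circ$. By \eqref{G},
$$
R(x)^{-1}\,GfG_*^t=G^{(1)}\,g(x)^{-1}(x-hP)^{-1}f\,G_*^t .
$$
By Proposition \ref{comm} and \eqref{two}, $V$ is $\Sc$-commutative if and only if the four series $\phi_{\alpha\beta}(x)/(g(x)(x-\alpha h))$ are regular. Each of them is the product of $\theta(x)$ and one of $1$, $x+h$, $x-h$, $x^2-h^2$. The two with $\alpha\neq\beta$ are $(x\pm h)\theta(x)$, and their difference is $2h\theta(x)$. So all four are regular if and only if $\theta$ is.
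\end{proof}

\section{Examples}\label{s8}

For the usual normalizations of the Yang $R$-matrix, with $R^*=R$, the data of Section \ref{s7} are as follows.
$$
\begin{array}{c|c|c|c|c|c}
R&\phi&\eps&d&m&\theta\\ \hline
R^\pm&u\pm h&\pm1&0&0&1\\
1-hP/u&u&0&1&-1&u^2/(u^2-h^2)\\
u-hP&1&0&0&1&1/(u^2-h^2)
\end{array}
$$
Thus the classical limits of $V(R^+)$ and $V(R^-)$ are the algebras of functions on the arc schemes defined by the equations $l_{ab}l_{a'b'}=\pm l_{ab'}l_{a'b}$. For the plus sign, these equations define the matrices of rank at most one. The monomials in \cite[Prop. 3.1]{BK} are the standard monomials for which all values of $H$ vanish. Of the algebras in the table, only $V(R^\pm)$ are $\Sc$-commutative. This is an instance of a general fact.

\begin{kor}\label{unitary}
Let $(R,R)$ be of type $A$, with $R$ meromorphic and $R_{12}(u)R_{21}(-u)=1$. Then $V(R)$ is $\Sc$-commutative. This applies to the algebras of \cite{BK} and to the trigonometric algebra of \cite{BBK}.
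\end{kor}

\begin{proof}
Here $\theta$ is even and meromorphic, and $g(u)g(-u)(h^2-u^2)=1$. Therefore
$$
\theta(u)^2=\theta(u)\theta(-u)=\frac{\phi(u)\phi(-u)}{h^2-u^2}.
$$
The denominator is square-free in the factorial ring $\CC[[u,h]]$, so $\theta$ is regular.
\end{proof}

\begin{rem}
For $R=R^\pm$, the absence of a singular part can be seen directly. By \eqref{Y}, unitarity and \eqref{rel}, the series $X=L_1(u)L_2^+(v)$ satisfies
$$
X=R(-u+v)L_1^+(u)L_2^+(v)=L_2^+(v)L_1^+(u)R(u-v).
$$
So $(-u+v\mp h)X$ and $(u-v\mp h)X$ are regular. Their sum is $\mp2hX$, and $V$ is torsion-free.
\end{rem}

\begin{rem}
The eight-vertex matrices $R$ and $R^*$ of \cite[Sect. 2]{BBK} are meromorphic matrices divided by the series denoted there by $f(e^{2u})$. Call this series $\xi(u)$. Its functional equation reads
$$
\frac{\xi(u+h)}{\xi(u)}=\frac{(1-e^{2u+h})^2}{(1-e^{2u})(1-e^{2u+2h})}.
$$
Hence, for $\gamma(u)=\xi(-u)/\xi(u)$, the ratio $\gamma(u+h)/\gamma(u)$ is a unit times $u^2(u+h)^2(u+h/2)^{-4}$. Its orders along the lines $u=jh$, $j\in\ZZ$, add up to $4$. If $\gamma$ were meromorphic, they would add up to $0$. By Proposition \ref{collapse}, all products of generators vanish in the elliptic algebra of \cite{BBK}.
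\end{rem}

The choice $g=g^*=1$ avoids both phenomena. Recall from \cite{KR} and \cite[Sect. 7]{BK} that the Yangian quantization of $\mathcal O(\mathfrak{gl}_N((z^{-1})))$ is generated by the coefficients of a matrix $\Lc(u)$, involving all integer powers of $u$, subject to \eqref{rll} with $R=R^*=u-hP$. Call a topologically free module $W$ over this algebra \emph{restricted} if $\Lc(u)\in E\ot\om(W,W((u))_h)$. Theorem \ref{main} and Proposition \ref{modules} give the following result.

\begin{kor}
Let $\wht R$ and $\wht R^*$ be any matrices of type $A$. Then $V(\wht R,\wht R^*)$ is non-degenerate and not $\Sc$-commutative. It is a flat deformation of the free vertex algebra on $N^2$ even generators with locality bound $1$. The monomials with strictly increasing triples $(r_k,a_k,b_k)$ form its topological basis. Moreover, the modules for $V(u-hP)$ are exactly the restricted modules for the Yangian quantization of $\mathcal O(\mathfrak{gl}_N((z^{-1})))$.
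\end{kor}

By \eqref{FB}, in type $A$ all relations of $\wvr A$ follow from those of length two. We conclude by showing that this fails for general rational $R$-matrices.

\begin{exa}
Write $\CC^7=U_0\oplus U_1\oplus U_2\oplus U_3$, where $U_0=\CC$ and $U_1=U_2=U_3=\CC^2$. Let $R=R^*$ act on $U_i\ot U_j$ as the identity if $ij=0$. Otherwise let it act as $g_{ij}(u)(u-hP)$, where $P$ is now the flip of $\CC^2\ot\CC^2$ and
$$
g_{12}=g_{23}=\frac u{u^2-h^2},\qquad g_{21}=g_{32}=\frac1u,\qquad g_{13}=g_{31}=g_{ii}=\frac1{u-h}.
$$
This pair is admissible with $c=\kappa=1$. Consider the direct summand of $F_3$ in which all three column indices belong to $U_0$, while the row indices belong to $U_1,U_2,U_3$ in some order. Its elements are the families of regular series $f_I$ with values in $U_1\ot U_2\ot U_3$, indexed by the orderings of $1,2,3$, such that $f_{I'}=R_{ij}^{-1}f_I$. With $u_{ij}=u_i-u_j$, we have
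$$
R_{12}^{-1}=\frac{u_{12}+hP_{12}}{u_{12}},\qquad R_{23}^{-1}=\frac{u_{23}+hP_{23}}{u_{23}},\qquad R_{13}^{-1}=\frac{u_{13}+hP_{13}}{u_{13}+h}.
$$
The relations of length two in $\wvr A$ therefore require that $\wvr f_I$ be independent of $I$, divisible by $u_{12}$ and $u_{23}$, and $P_{13}$-invariant at $u_1=u_3$. The series $u_{12}u_{23}\,v$ with $v=e_1\ot e_2\ot e_1$ meets these requirements.

Suppose that it lifts to $F_3$. As $R$ is homogeneous, the lift can be taken homogeneous of degree $2$ in $u_1,u_2,u_3,h$. Regularity of $f_{213}$ and $f_{132}$ then forces $f_{123}=u_{12}u_{23}\,v$. Regularity of $f_{231}=R_{13}^{-1}R_{12}^{-1}f_{123}$ gives $(1-P_{13})P_{12}v=0$, that is, $P_{23}v=v$, which is false. So $\wvr A$ has a relation of length three which does not follow from its relations of length two.
\end{exa}

\begin{thebibliography}{99}

\bibitem{BBK} L. Bagnoli, M. Butorac, S. Ko\v{z}i\'c, \emph{On two families of quantum vertex algebras of FRT-type}, arXiv:2501.17625.

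\bibitem{BK} L. Bagnoli, S. Ko\v{z}i\'c, \emph{Yangian deformations of $\mathcal S$-commutative quantum vertex algebras and Bethe subalgebras}, arXiv:2307.03112.

\bibitem{Be} A. A. Belavin, \emph{Dynamical symmetry of integrable quantum systems}, Nuclear Phys. B \textbf{180} (1981), 189--200.

\bibitem{DGK} A. De Sole, M. Gardini, V. G. Kac, \emph{On the structure of quantum vertex algebras}, J. Math. Phys. \textbf{61} (2020), 011701.

\bibitem{DM} V. Dotsenko, S. Mozgovoy, \emph{DT invariants from vertex algebras}, arXiv:2108.10338.

\bibitem{EK} P. Etingof, D. Kazhdan, \emph{Quantization of Lie bialgebras, V: Quantum vertex operator algebras}, Selecta Math. (N.S.) \textbf{6} (2000), 105--130.

\bibitem{FRT} L. D. Faddeev, N. Yu. Reshetikhin, L. A. Takhtajan, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. \textbf{1} (1990), 193--225.

\bibitem{FS} B. L. Feigin, A. V. Stoyanovsky, \emph{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. \textbf{28} (1994), 55--72.

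\bibitem{KR} V. Krylov, L. Rybnikov, \emph{Bethe subalgebras in antidominantly shifted Yangians}, preprint (2022).

\bibitem{Li1} H. Li, \emph{Constructing quantum vertex algebras}, arXiv:math/0505293.

\bibitem{Li} H. Li, \emph{$\hbar$-adic quantum vertex algebras and their modules}, Comm. Math. Phys. \textbf{296} (2010), 475--523.

\bibitem{LS} A. R. Linshaw, B. Song, \emph{Standard monomials and invariant theory for arc spaces I: general linear group}, arXiv:2108.06864.

\bibitem{Lu} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem{Pa} V. Pasquier, \emph{Scattering matrices and affine Hecke algebras}, arXiv:q-alg/9508002.

\bibitem{Ro} M. Roitman, \emph{Combinatorics of free vertex algebras}, J. Algebra \textbf{255} (2002), 297--323.

\end{thebibliography}

\end{document}
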